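\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\ave}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{On Carleson's theorem for self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20 (Primary); 28A80, 11R06 (Secondary)}
\keywords{Carleson operator, non-doubling measure, Cantor measure,
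Pisot number, Salem number}

\begin{document}

\begin{abstract}
We prove $L^p$ bounds, $1<p<\infty$, for maximal polynomial modulations of
Calder\'on--Zygmund operators with respect to self-similar measures that need
not be doubling and need not have any Fourier decay. The middle-thirds Cantor
measure and the biased Bernoulli measures on an interval are included. For
Cantor measures of ratio $1/\theta$ the bounds hold whenever $\theta$ is
algebraic and has no conjugate on the unit circle. We show that they can fail
when $\theta$ is a Salem number.
\end{abstract}

\maketitle

\section{Introduction}

A Carleson type theorem says that a bounded singular integral $T$ stays bounded
after maximal modulation: one controls $\sup_P|T(e^{2\pi iP}f)|$ in $L^p$, the
supremum being over a class of real phases. We are interested in which
underlying measures permit such a theorem.

For the Hilbert transform, linear phases and Lebesgue measure this is the
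theorem of Carleson \cite{Ca} and Hunt \cite{Hu}. Sj\"olin \cite{Sj} treated
higher dimensions. Polynomial phases were handled by Lie \cite{Li}, and for
general Calder\'on--Zygmund operators by Zorin-Kranich \cite{ZK}.

Beyond Lebesgue measure, the most general result that we know is due to Becker,
van Doorn, Jamneshan, Srivastava and Thiele \cite{BDJST}. It makes two demands
on the measure. One is doubling. The other is a \emph{cancellative condition},
which asks for power decay of oscillatory integrals, uniformly over all balls.
The simplest singular measures violate these. The Fourier transform of the
middle-thirds Cantor measure does not tend to zero, and the law of a number with
independent biased binary digits has neither Fourier decay nor doubling.
Ordinary Calder\'on--Zygmund theory needs neither property \cite{Hy,HLYY}, but
to our knowledge it has been open whether Carleson's theorem holds for these
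measures. A related question, on variation in the frequency for singular
measures, is raised in \cite[Problem 2]{FKMS}; we do not treat that operator.
There are also convergence theorems for Fourier series of spectral Cantor
measures \cite{St,TW}, where the frequencies are confined to an orthogonal set.

We prove the polynomial Carleson theorem for a class of self-similar measures
that contains both examples. We also show that the answer depends on
arithmetic. For the symmetric Cantor measure of ratio $1/\theta$, the Fourier
transform fails to tend to zero exactly when $\theta$ is a Pisot number
\cite{Sa}. Carleson's theorem turns out to be true in all these cases. It is
false for large Salem numbers, although the Fourier transform then does tend to
zero.

The outer scheme of our proof is not new. One selects the phases that correlate
with $f$ at a level $\delta$, proves an exponential estimate for each of them
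by a stopping time, and sums the exceptional sets. This goes back to
\cite{Ca,Hu}. Fragkos and Krause \cite{FK} have recently developed it on $\R^n$
and $\Z^n$ in a form very close to the one used here, including the
alternation of light and heavy stopping cubes in Section \ref{sec:stop}.

Two things are new. First, in \cite{FK} a selected phase accounts for
$\delta^{-C}$ essentially different modulations. Here it accounts for infinitely
many: on the Cantor set, the frequency $0$ correlates with all the frequencies
$3^{j_1}+\dots+3^{j_r}$ with well separated exponents and
$r\le c\log(1/\delta)$. We show that along a typical point only $\delta^{-C}$
digits influence the singular integral, and that the others can be integrated
out. This is in the spirit of Friedgut's junta theorem \cite{Fr}. Second,
without doubling a point sees cubes of tiny relative mass, which are harmless
one at a time but not in total. We use a notion of size that accumulates their
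contributions, and select the phases in two rounds.

\section{Definitions and the main results}

\subsection{Self-similar measures}
Let $\theta>1$, and let $\D\subset\R^n$ be a finite set of digits that contains
$0$ and spans $\R^n$. Fix probabilities $q_d>0$, $d\in\D$. Let $\mu$ be the law
of
\[
 X=\sum_{j\ge1}\theta^{-j}\omega_j,
\]
where the $\omega_j$ are independent and equal $d$ with probability $q_d$. The
support $E$ of $\mu$ is the attractor of the maps
$\varphi_d(x)=\theta^{-1}(x+d)$. We assume one of the following.
\begin{itemize}
\item[(A)] $\theta$ is a Pisot number, that is, an algebraic integer whose other
conjugates lie in the open unit disc (the integers $\theta\ge2$ are included).
There are $n$ digits of which all digits are $\mathbb{Q}(\theta)$-linear
combinations. The open set condition holds: for some non-empty bounded open set
$O$, the sets $\varphi_d(O)$ are disjoint subsets of $O$.
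\item[(B)] $\theta$ is an algebraic number with no conjugate on the unit circle,
and the sets $\varphi_d(E)$ are disjoint.
\end{itemize}
The open set condition holds in case (B) as well.

\subsection{Calder\'on--Zygmund and Carleson operators}
We use the upper doubling framework of \cite{Hy}. A dominating function is a
function $\lambda\colon E\times(0,\infty)\to(0,\infty)$, non-decreasing in $r$,
with
\[
 \mu(B(x,r))\le\lambda(x,r)\le C\lambda(x,r/2),\qquad
 \lambda(x,r)\le C\lambda(y,r)\quad\text{if }|x-y|\le r.
\]
One always exists, for instance $2^s\int(1+|x-y|/r)^{-s}\,d\mu(y)$ with $s>0$.
For doubling $\mu$ one may take $\mu(B(x,r))$. A standard kernel satisfies
$|K(x,y)|\le C/\lambda(x,|x-y|)$ and, for some $\alpha\in(0,1]$,
\[
 |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
 \le\frac{C|x-x'|^\alpha}{|x-y|^\alpha\lambda(x,|x-y|)}
\]
when $|x-y|\ge2|x-x'|$. A Calder\'on--Zygmund operator is a bounded operator $T$
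on $L^2(\mu)$ such that $Tf$ is given by such a kernel off the support of $f$.

Let $\mathcal{P}$ be the space of real polynomials on $\R^n$ of degree at most a
fixed positive integer, and let $e(t)=e^{2\pi it}$. The Carleson operator is
\[
 \Car f(x)=\sup_{P\in\mathcal{P}}\ \sup_{r>0}\
 \Big|\int_{|x-y|>r}K(x,y)e(P(y))f(y)\,d\mu(y)\Big|.
\]

\begin{thm}\label{main}
Assume \textup{(A)} or \textup{(B)}, and let $T$ be a Calder\'on--Zygmund
operator on $L^2(\mu)$. Then $\Car$ is bounded on $L^p(\mu)$ for all
$1<p<\infty$. The bound depends only on $p$, $\mathcal{P}$, the data defining
$\mu$, the constants of $\lambda$ and $K$, and $\|T\|_{L^2\to L^2}$.
\end{thm}

\begin{exmp}
Case (A) contains the Bernoulli measures on a cube, on the middle-thirds Cantor
set and on the Sierpi\'nski gasket and carpet, with arbitrary weights. Lebesgue
measure on a cube is one of them.

For $\theta>2$, let $\mu_{\theta,q}$ be the Cantor measure with $\D=\{0,1\}$ and
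$q_1=q$. It is doubling on its support. Case (B) covers it when $\theta$ is
rational, when $\theta$ is Pisot, and when $\theta$ is algebraic of odd degree.
\end{exmp}

A Salem number is an algebraic integer $\theta>1$ of degree $\nu\ge4$ whose
other conjugates are $1/\theta$ and $\nu-2$ points of the unit circle.

\begin{thm}\label{salem}
Let $\theta>2$ be a Salem number of degree $\nu$. Suppose that $\theta\ge3\nu$ or
that $|1-2q|^{\nu-2}>1/2$. Then there is a Calder\'on--Zygmund operator on
$L^2(\mu_{\theta,q})$ for which $\Car1=\infty$ almost everywhere, already with
linear phases.
\end{thm}

\begin{rem}
Take $q=1/2$ and the root $\theta\approx12.08$ of $t^4-12t^3-12t+1$. Extend $\mu$
to the natural Ahlfors regular measure on $\bigcup_k\theta^kE$, and extend $K$ by
zero. The linear phases, with their oscillations on balls as metrics, then
satisfy all hypotheses of \cite[Theorem 1.1]{BDJST} except the cancellative
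condition. So that condition cannot simply be deleted, although by Theorem
\ref{main} it is not necessary. We do not classify all self-similar measures:
overlaps, unequal ratios and the remaining values of $\theta$ are not treated.
\end{rem}

The constants $c$, $C$ and those implicit in $\lesssim$ may depend on the data in
Theorem \ref{main}, but not on $p$ unless this is indicated. Except in Section
\ref{sec:salem}, we assume (A) or (B) and fix $\rho<1$ with
$\rho\ge\theta^{-\alpha}$ and $\rho\ge\min(|\theta'|,1/|\theta'|)$ for every
conjugate $\theta'$ of $\theta$.

\section{Preliminaries}

Let $M$ be the centred maximal operator of $\mu$. It is of weak type $(1,1)$ by
Besicovitch's covering theorem, so $\|M\|_{L^{p'}\to L^{p'}}\lesssim p$ for
$p\ge2$. Let $T_\sharp$ be the maximal truncation of $T$. We quote from
\cite[Theorem 1.1, Corollary 1.1, Lemma 3.1]{HLYY} that $T$ and $T^*$ are of
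weak type $(1,1)$, that $T_\sharp$ is bounded on $L^2$, and that
$T_\sharp h\lesssim M(Th)+(M|h|^2)^{1/2}$ for bounded $h$. Marcinkiewicz
interpolation and duality give
\begin{equation}\label{Tp}
 \|T_\sharp h\|_p\lesssim p\|h\|_p,\qquad p\ge4.
\end{equation}

\subsection{Cylinders and their neighbours}
We work on $\Omega=\D^{\mathbb{N}}$ with the product measure, also called $\mu$.
Distances and polynomials are evaluated through $X$. This changes nothing,
since $X$ is injective off a null set, as the proof of Lemma \ref{bdry} shows.

Let $\Q_k$ be the set of cylinders of generation $k$, obtained by fixing
$\omega_1,\dots,\omega_k$. Write $k(Q)$ for the generation of $Q$, and $Q_k(x)$
for the member of $\Q_k$ containing $x$. Averages are denoted by $\ave{h}_Q$,
conditional expectations by $\E_k$, and $\Delta_k=\E_k-\E_{k-1}$. For a word
$\sigma$, $\varphi_\sigma$ is the corresponding composition of the maps
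$\varphi_d$.

Put $r_k=2\theta^{-k}\diam E$. Two members of $\Q_k$ are \emph{neighbours},
$Q\sim Q'$, if $\dist(Q,Q')\le r_k$. In particular $Q\sim Q$, and parents of
neighbours are neighbours. Set $\vartheta_Q=\mu(Q)/\lambda(x_Q,r_{k(Q)})$ with
some $x_Q\in Q$. Then $\sum_{Q\sim Q_k(x)}\vartheta_Q\lesssim1$.

For a cylinder $R$ and $y\in R$, let $\beta_R(y)$ be the number of $k\ge k(R)$
for which $Q_k(y)$ has a neighbour outside $R$. Also set
\[
 \kappa_R(x)=1_{R^c}(x)\sum_{k\ge k(R)}\ \sum_{Q\sim Q_k(x),\ Q\subset R}\vartheta_Q.
\]

\begin{lem}\label{bdry}
We have $\mu\{y\in R:\beta_R(y)>m\}\lesssim e^{-cm}\mu(R)$, and
\[
 \int\kappa_R\,g\,d\mu\lesssim\int_R\beta_R\,Mg\,d\mu,\qquad g\ge0.
\]
\end{lem}

\begin{proof}
By Schief's theorem \cite{Sc}, the open set $O$ can be chosen to meet $E$. Hence
there is a word $\tau$, of length $l$ say, such that the $3r_l$-neighbourhood of
$\varphi_\tau(E)$ lies in $O$. Let $\sigma$ be the word of $R$. Suppose that
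$\tau$ occurs in $y$ after $\sigma$, ending at position $k$. Then
$B(y,3r_k)\subset\varphi_\sigma(O)$. This open set misses
$\varphi_{\sigma'}(E)\subset\overline{\varphi_{\sigma'}(O)}$ for all other words
$\sigma'$ of the same length, so $\beta_R(y)\le k-k(R)$. The waiting time for
$\tau$ has an exponential tail, which proves the first claim.

If $U_Q$ is the union of the neighbours of $Q$, then
\begin{equation}\label{dual}
 \vartheta_Q\int_{U_Q}g\,d\mu\lesssim\mu(Q)\inf_Q Mg.
\end{equation}
Sum this over the $Q\subset R$ that have a neighbour outside $R$.
\end{proof}

\subsection{Single scales}
For $Q\in\Q_k$, let $\|\phi\|_Q$ be the least $C$ such that $|\phi|\le C$ on $Q$
and $\phi$ oscillates by at most $C\rho^j$ on each subcylinder of generation
$k+j$, $j\ge0$. Then $\|\phi\psi\|_Q\le2\|\phi\|_Q\|\psi\|_Q$. Define
\[
 s(Q,h)=\sup\{|\ave{\phi h}_Q|:\|\phi\|_Q\le1\}.
\]
Clearly $|\ave{h}_Q|\le s(Q,h)\le\ave{|h|}_Q$. Extending $\phi$ by zero shows
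that $s(Q',h)\lesssim s(Q,h)$ for a child $Q'$ of $Q$. Subtracting conditional
expectations from $\phi$ gives
\begin{align}
 s(Q,h-\E_jh)&\le2\rho^{(j-k)_+}\|h\|_\infty,\label{fine}\\
 s(Q,h)&\le|\ave{h}_Q|+\sum_{j\ge1}\rho^{j-1}\ave{|\Delta_{k+j}h|}_Q.\label{osc}
\end{align}

Fix a Lipschitz function $\chi$ on $[0,\infty)$ with
$1_{[0,1/2]}\le\chi\le1_{[0,1)}$. Let $T_k$ have the kernel
\[
 K_k(x,y)=K(x,y)\big[\chi(|x-y|/r_k)-\chi(|x-y|/r_{k+1})\big],
\]
and put $T_{a,b}=\sum_{k=a}^bT_k$. A sharp truncation of $Th$ differs from a
suitable $T_{0,b}h$ by $O(Mh)$, and conversely. The function $K_k(x,\cdot)$ lives
on the neighbours $Q$ of $Q_k(x)$, and
$\|K_k(x,\cdot)\|_Q\lesssim1/\lambda(x,r_k)$. Therefore
\begin{equation}\label{single}
 |T_kh(x)|\lesssim\sum_{Q\sim Q_k(x)}\vartheta_Q\,s(Q,h).
\end{equation}

\subsection{The size of a function on a range of scales}

\begin{defn}
For $0\le a\le b<\infty$, let $S_{a,b}h(x)$ be the least $t\ge0$ such that
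\begin{equation}\label{size}
 \max_{a\le k\le b}s(Q_k(x),h)\le t\quad\text{and}\quad
 \sum_{k=a}^b\ \sum_{Q\sim Q_k(x)}\vartheta_Q\,(s(Q,h)-t)_+\le t.
\end{equation}
\end{defn}

This is a seminorm in $h$. It increases with the interval $[a,b]$, is constant on
the members of $\Q_b$, and does not exceed the largest $s(Q,h)$ occurring in
\eqref{size}. From the definition and \eqref{single} we read off
\begin{align}
 |T_kh(x)|&\lesssim S_{k,k}h(x),\label{TS}\\
 S_{a,b}(\Psi h)(x)&\le2\max_{Q\sim Q_a(x)}\|\Psi\|_Q\cdot S_{a,b}h(x).\label{mult}
\end{align}
Similarly, if $x\in R$ and $k(R)\le a$, then at the point $x$
\begin{equation}\label{loc}
 S_{a,b}(1_Rh)\le S_{a,b}h,\qquad
 |T_{a,b}(1_{R^c}h)|\lesssim\beta_R\,S_{a,b}h.
\end{equation}

\begin{lem}\label{weak}
The function $S^*f=\sup_{|h|\le|f|}\sup_bS_{0,b}h$ satisfies
$\mu\{S^*f>t\}\lesssim_pt^{-p}\|f\|_p^p$ for $1<p<\infty$.
\end{lem}

\begin{proof}
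Let $U$ be the union of the maximal cylinders $R$ with $\ave{|f|}_R>t$, so that
$\mu(U)\le t^{-p}\|f\|_p^p$. Let $x\notin U$ and $|h|\le|f|$. The first condition
in \eqref{size} holds, and the sum in the second is at most
\[
 G(x)=\sum_R\sum_k\ \sum_{Q\sim Q_k(x),\ Q\subset R}\vartheta_Q\ave{|f|}_Q.
\]
By \eqref{dual}, H\"older's inequality and Lemma \ref{bdry},
\[
 \int_{U^c}G\,d\mu\lesssim\sum_R\int_R\beta_R|f|\,d\mu
 \lesssim_p\mu(U)^{1/p'}\|f\|_p\le t^{1-p}\|f\|_p^p.
\]
Apply Chebyshev's inequality.
\end{proof}

We also need the larger seminorms
\[
 N_bh(x)=S_{0,b}h(x)+\max_{k\le b}\ \sup_{Q_k(x)}|T_{0,k}h|,\qquad Nh=\sup_bN_bh.
\]
They increase with $b$, and $N_bh$ is constant on the members of $\Q_b$. We have
$S_{a,b}h\le N_bh$ and $|T_{a,b}h|\le2N_bh$. The regularity of $K$ in its first
variable gives $Nh\lesssim S^*h+T_\sharp h+Mh$, and so
\begin{equation}\label{Nweak}
 \mu\{Nh>t\}\lesssim t^{-2}\|h\|_2^2.
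\end{equation}

\section{Phases that do not oscillate}

This section replaces the cancellative condition. Fix a closed ball $B$ that
contains the $2r_0$-neighbourhood of $E$ and all the sets $\varphi_d(B)$. If
$Q\in\Q_k$ has the word $\sigma$, then $\varphi_\sigma(B)$ contains the neighbours
of $Q$. Put $\ell_\zeta(y)=\zeta\cdot y$ and
\begin{gather*}
 [P]_Q=\theta^{-k}\sup_{\varphi_\sigma(B)}|\nabla P|,\qquad
 \epsilon_j(\zeta)=\max_{d\in\D}\dist(\theta^{-j}\zeta\cdot d,\Z),\\
 D_Q(P)=\inf_{\zeta\in\R^n}
 \Big(\log\big(1+[P-\ell_\zeta]_Q\big)+\sum_{j>k}\epsilon_j(\zeta)^2\Big).
\end{gather*}
Then
\begin{equation}\label{Dprop}
\begin{gathered}
 D_Q(P-P')\le2D_Q(P)+2D_Q(P'),\\
 D_{Q'}\le D_Q\ \text{ if }Q'\subset Q,\qquad
 D_{Q'}\le D_Q+C\ \text{ if }Q'\sim Q,
\end{gathered}
\end{equation}
the last by the equivalence of norms on a finite-dimensional space.

\subsection{An inverse estimate}

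\begin{lem}\label{sublevel}
If $F\in\mathcal{P}$ and $\sup_B|F|=1$, then $\mu\{|F|\le t\}\lesssim t^c$.
\end{lem}

\begin{proof}
No non-zero polynomial vanishes on $E$. Indeed, let $F$ be one of least degree
and let $G=F(\cdot/\theta)$. Each $G(\cdot+d)-G$ vanishes on $E$ and has lower
degree, so it is zero. As $\D$ spans, $G$ is constant, hence zero.

By compactness there are $l$ and $c_0$ such that every $F\in\mathcal{P}$ satisfies
$|F|\ge c_0\sup_B|F|$ on some member of $\Q_l$. We may also assume that
$\sup_B|F\circ\varphi_d|\ge c_0\sup_B|F|$. For normalized $F$, every member of
$\Q_{il}$ thus contains a member of $\Q_{(i+1)l}$ on which $|F|\ge c_0^{il+1}$.
Consequently $\mu\{|F|<c_0^{ml+1}\}\le(1-\min_dq_d^l)^m$.
\end{proof}

The next proof combines the Erd\H{o}s--Kahane covering argument \cite{Er,Kah} with
Kaufman's linearization \cite{Kau}.

\begin{lem}\label{inverse}
If $L\ge1$ and $s(Q,e(P))\ge e^{-L}$, then $D_Q(P)\lesssim L$.
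\end{lem}

\begin{proof}
By self-similarity we may take $Q=\Omega$. Let $\Lambda=\sup_B|\nabla^2P|$. Let
$m\ge0$ be the least integer with $\rho^m+\Lambda\theta^{-2m}\le c_0e^{-L}$, where
$c_0$ is small, and let $X_m=\sum_{j\le m}\theta^{-j}\omega_j$. In
$\int\phi\,e(P)\,d\mu$ replace $\phi$ by $\E_m\phi$ and $P$ by its first order
Taylor polynomial at $X_m$. The error is at most $e^{-L}/2$. Since $0\in\D$,
\[
 \Big|\sum_dq_d\,e(\theta^{-j}\zeta\cdot d)\Big|\le\exp(-c\,\epsilon_j(\zeta)^2).
\]
Integrating out the digits after the $m$th, we get
\begin{equation}\label{often}
 \mu\{\nabla P(X_m)\in V\}\ge\tfrac14e^{-L},\qquad
 V=\Big\{\zeta:\sum_{j>m}\epsilon_j(\zeta)^2\le CL\Big\}.
\end{equation}
Any $\zeta\in V\cap\nabla P(B)$ has
$[P-\ell_\zeta]_\Omega\lesssim\Lambda\le\theta^{2m}$, so $D_\Omega(P)\lesssim m+L$.

It remains to prove that $m\lesssim L$. We may assume that $m/L$ is large. Then
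$\Lambda$ is comparable to $\theta^{2m}e^{-L}$, by the minimality of $m$.

Take $c_1$ with $c_1\max|d|<1/2$, and then $\epsilon_0$ small. As $\D$ spans, a set
of diameter at most $c_1\theta^j$ on which $\epsilon_j<\epsilon_0$ has diameter at
most $c_1\theta^{j-1}$. An arbitrary set of diameter $c_1\theta^j$ splits into $C$
sets of diameter at most $c_1\theta^{j-1}$. Now $\nabla P(B)$ has diameter
$O(\theta^{2m})$, and a point of $V$ has $\epsilon_j\ge\epsilon_0$ for at most $CL$
indices $j>m$. Fix the set of these indices in $(m,2m]$ and go down from $j=2m$.
This covers $V\cap\nabla P(B)$ by at most
\[
 C\sum_{i\le CL}\binom mi C^i\le e^{\tau m+C_\tau L}
\]
sets of diameter $O(\theta^m)$, for any $\tau>0$.

We have $|\nabla P(X)-\nabla P(X_m)|\lesssim\theta^m$. For every $\zeta$, some
component of $\nabla P-\zeta$ has supremum norm at least $c\Lambda$ on $B$. So
\eqref{often} and Lemma \ref{sublevel} yield
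\[
 e^{-L}\lesssim e^{\tau m+C_\tau L}(\theta^m/\Lambda)^c
 \lesssim e^{\tau m+C_\tau L}(e^L\theta^{-m})^c.
\]
With $\tau$ small this forces $m\lesssim L$.
\end{proof}

\subsection{Factorization}
This is the only place where the arithmetic of $\theta$ is used. The \emph{gaps}
of a finite set $\Gamma\subset\Z$ are the non-empty intervals of integers
$(\gamma,\gamma')$ between consecutive points of $\Gamma$, together with
$(\max\Gamma,\infty)$. We let $\rho^{\dist(j,\emptyset)}=0$.

\begin{lem}\label{factor}
Let $L\ge1$ and $D_{Q_k(x)}(P)\le L$. There is a set $\Gamma\subset\Z$ with
$\min\Gamma=k$ and $\#\Gamma\lesssim L$ such that, for each gap $(\gamma,\gamma')$,
we can write $e(P)=\Psi\prod_{j\ge1}u_j(\omega_j)$ with unimodular factors
satisfying
\begin{itemize}
\item[(i)] $|u_j-1|\lesssim\rho^{\dist(j,\,\Gamma\cap[\gamma',\infty))}$ for all $j\ge1$;
\item[(ii)] $\|\Psi-\Psi(x)\|_Q\lesssim\rho^{i-\gamma}$ whenever $i\ge\gamma$ and
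$Q\sim Q_i(x)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\zeta$ attaining $D_{Q_k(x)}(P)$ up to $1$, and a small constant
$\epsilon_0$. Let $\Gamma$ consist of the integers in $[k,k+CL]$ and the $j>k$ with
$\epsilon_j(\zeta)\ge\epsilon_0$. Add to it all gaps shorter than a large constant.
Then $\#\Gamma\lesssim L$, and $[P-\ell_\zeta]_{Q_\gamma(x)}\le1$ for every gap
$(\gamma,\gamma')$. Note that (ii) holds for $e(F)$ whenever
$[F]_{Q_\gamma(x)}\lesssim1$.

For $j$ in a gap, write $\theta^{-j}\zeta\cdot d=n_j(d)+\eta_j(d)$ with
$n_j(d)\in\Z$ and $|\eta_j(d)|<\epsilon_0$. Let $\sum_{i=0}^\nu c_it^i\in\Z[t]$ be
the minimal polynomial of $\theta$, with roots $\theta_1=\theta,\dots,\theta_\nu$.
The integer $\sum c_in_{j-i}(d)=-\sum c_i\eta_{j-i}(d)$ is $O(\epsilon_0)$, hence
zero. So both sequences solve this recurrence in the gap, and there
\[
 \eta_j(d)=\sum_{l=1}^\nu z_l(d)\,\theta_l^{-j}.
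\]
Inverting a Vandermonde matrix on $\nu$ consecutive indices shows that each term
is $O(1)$ throughout the gap. It is therefore $O(\rho^{j-\gamma})$ if
$|\theta_l|>1$, and $O(\rho^{\gamma'-j})$ if $|\theta_l|<1$. Thus
\begin{equation}\label{decay}
 \epsilon_j(\zeta)\lesssim\rho^{\dist(j,\Gamma)},\qquad j\ge k.
\end{equation}

\emph{Case \textup{(B)}.} Put $u_j(d)=e(\theta^{-j}\zeta\cdot d)$ for
$j>(\gamma+\gamma')/2$, and $u_j=1$ otherwise. Then (i) follows from
\eqref{decay}. What remains is
\[
 \Psi=e(P-\ell_\zeta)\prod_{j\le(\gamma+\gamma')/2}e(\theta^{-j}\zeta\cdot\omega_j).
\]
By \eqref{decay} the last product oscillates by $O(\rho^{i-\gamma})$ on each member
of $\Q_i$, for every $i$. Since the sets $\varphi_d(E)$ are disjoint, all neighbours
of $Q_i(x)$ lie in $Q_{(i-C)_+}(x)$. This gives (ii).

\emph{Case \textup{(A)}.} Let $d_1,\dots,d_n$ be the digits from (A); they form a
basis of $\R^n$. Each digit satisfies a relation
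$md=\sum_{r,i}m_{ri}\theta^id_r$ with fixed integers $m\ne0$ and $m_{ri}$, where
$0\le i<\nu$. As before, $m\eta_j(d)-\sum m_{ri}\eta_{j-i}(d_r)$ is a small integer
and so vanishes. Comparing the coefficients of $\theta^{-j}$ gives
$mz_1(d)=\sum m_{ri}\theta^iz_1(d_r)$. Hence there is $\xi\in\R^n$ with
$z_1(d)=\xi\cdot d$ for all $d$, and $|\xi|\lesssim\theta^\gamma$.

The sequence
\[
 \theta^{-j}(\zeta-\xi)\cdot d-\sum_{l\ge2}z_l(d)\,\theta_l^{-j},\qquad j\in\Z,
\]
solves the recurrence and equals $n_j(d)$ in the gap. The minimal polynomial is
monic, so the sequence is an integer for every $j<\gamma'$. As $|\theta_l|\le\rho$
for $l\ge2$, we get $\epsilon_j(\zeta-\xi)\lesssim\rho^{\gamma'-j}$ for all
$j<\gamma'$. For $j\ge\gamma'$ we have
$\epsilon_j(\zeta-\xi)\le\epsilon_j(\zeta)+C\theta^{\gamma-j}$. So
$u_j(d)=e(\theta^{-j}(\zeta-\xi)\cdot d)$ satisfies (i), and
$\Psi=e(P-\ell_\zeta+\ell_\xi)$ satisfies (ii).
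\end{proof}

\section{The counterexample for Salem numbers}\label{sec:salem}

For a Salem number \eqref{decay} fails: the numbers $\epsilon_j(\zeta)$ can remain
small, without decaying, over a long range. This phenomenon is classical, and so
is the pigeonhole argument that produces it; see \cite{Sa}.

\begin{proof}[Proof of Theorem \ref{salem}]
Choose signs $\tau_j=\pm1$ so that every finite pattern occurs infinitely often,
and let $T=\sum_{j\ge1}\tau_j\Delta_j$. If the digits of $x$ and $y$ first differ
at position $m$, then $|x-y|$ is comparable to $\theta^{-m}$. The kernel $K(x,y)$
depends only on the common initial word and is $O(1/\mu(Q_m(x)))$. Hence $T$ is a
Calder\'on--Zygmund operator with $\lambda(x,r)=\mu(B(x,r))$. For $|h|\le1$, its
truncation at $\theta^{-b}$ equals $\sum_{j\le b}\tau_j\Delta_jh+O(1)$. It thus
suffices to make $|\sum_{a<j\le b}\tau_j\Delta_jh(x)|$ arbitrarily large with
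exponentials $h$, for almost every $x$.

Let $(A,A')=(3\nu,\nu)$ and $\varkappa=\cos(\pi/\nu)$ if $\theta\ge3\nu$. Otherwise
let $(A,A')=(2,1)$ and $\varkappa=|1-2q|$. In both cases
\begin{equation}\label{gain}
 \varkappa^{\nu-2}A/A'>1;
\end{equation}
in the first, use $\cos(\pi/\nu)\ge\exp(-6/\nu^2)$.

Fix a small $c_0>0$ and let $m$ be large. The $A^m$ numbers
$\sum_{0\le i<m}n_i\theta^i$ with $n_i\in\{0,\dots,A-1\}$ are distinct and lie in
$[0,\theta^m)$, since $A\le\theta$. Their conjugates at $1/\theta$ are bounded.
Their conjugates at the roots $\theta_l$ on the unit circle are $O(m)$ and have
$\nu-2$ real coordinates in all. By the pigeonhole principle, two of the numbers
have a difference $\zeta\ne0$ such that
\[
 |\zeta^*|\le c_0,\qquad
 0<\epsilon:=\max_l|\zeta_l|\lesssim m(A'/A)^{m/(\nu-2)},
\]
and $\dist(\theta^{-j}\zeta,\Z)\le1/A'$ for $1\le j\le m+1$. Here $\zeta^*$ and
$\zeta_l$ are the conjugates of $\zeta$ at $1/\theta$ and $\theta_l$.

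Put $\psi_j=1-q+q\,e(\theta^{-j}\zeta)$. Then
$|\psi_j|\ge\max(|1-2q|,|\cos\pi\theta^{-j}\zeta|)$, and so
$\prod_{j\ge1}|\psi_j|\gtrsim\varkappa^m$. For $j\le0$ the trace of
$\theta^{-j}\zeta$ is an integer, so modulo one $\theta^{-j}\zeta$ equals
\[
 \eta_j=-\zeta^*\theta^j-\sum_l\zeta_l\theta_l^{-j}.
\]
The last sum is $O(\epsilon)$. By Vandermonde, its modulus is at least $c\epsilon$
for one of any $\nu$ consecutive $j$. On the interval of integers
$I=(-c_0^2\epsilon^{-2},0]$ we therefore have
\[
 \sum_{j\in I}\eta_j^2\le Cc_0^2,\qquad
 \sum_{j\in I}|\eta_j|\gtrsim_{c_0}\epsilon^{-1},
\]
with $C$ independent of $c_0$.

Let $h=e(\theta^v\zeta X)$ with $v\ge\#I$, and let $y_j=\eta_j(\omega_{v+j}-q)$.
Since $\psi_i=e(q\eta_i)(1+O(\eta_i^2))$ for $i\in I$, we find for $j\in I$ that
\begin{align*}
 \Delta_{v+j}h
 &=\prod_{-v<i<j}e(\eta_i\omega_{v+i})\cdot(\omega_{v+j}-q)(e(\eta_j)-1)
   \cdot\prod_{i>j}\psi_i\\
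 &=Z\,y_j\,e\Big(\sum_{i\in I,\ i<j}y_i\Big)(1+O(c_0)),
\end{align*}
where $Z$ does not depend on $j$ and $|Z|\gtrsim\varkappa^m$.

Choose the digits $\omega_{v+j}$, $j\in I$, successively, so that $y_j$ has sign
opposite to the sum of its predecessors. Then all these sums are $O(c_0)$. If
moreover $\tau_{v+j}y_j\ge0$ on $I$, then
\[
 \Big|\sum_{j\in I}\tau_{v+j}\Delta_{v+j}h\Big|\gtrsim\varkappa^m/\epsilon.
\]
The required patterns of digits and signs do not depend on $v$. The sign pattern
occurs on infinitely many disjoint intervals, and almost every $x$ has the digit
pattern on one of them. Finally, $\varkappa^m/\epsilon\to\infty$ by \eqref{gain}.
\end{proof}

\section{Stopping times for a single function}\label{sec:stop}

We return to Theorem \ref{main}. The following is a non-doubling counterpart of
the stopping time estimate of \cite{FK}.

\begin{prop}\label{tree}
Let $Q_0$ be a cylinder, $|h|\le H$, $t>0$ and $p\ge4$. Outside a set of measure at
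most $C(1+H/t)^2e^{-p}\mu(Q_0)$, every $x\in Q_0$ satisfies
\[
 k(Q_0)\le a\le b,\quad S_{a,b}h(x)\le t
 \quad\Longrightarrow\quad|T_{a,b}h(x)|\lesssim p^2t.
\]
\end{prop}

\begin{proof}
Call $Q$ light if $s(Q,h)\le t$ and heavy if $s(Q,h)>2t$. For a light $R$, let
$\mathcal{H}(R)$ consist of the maximal heavy cylinders in $R$. Let $\mathcal{R}$ be
the smallest family that contains the maximal light cylinders in $Q_0$ and,
together with any $R$, the maximal light cylinders in each
$R'\in\mathcal{H}(R)$.

If $R'\in\mathcal{H}(R)$, then \eqref{osc} gives
\[
 t<|\ave{h}_{R'}-\ave{h}_R|+\sum_{j\ge1}\rho^{j-1}\ave{|\Delta_{k(R')+j}h|}_{R'}.
\]
Square, multiply by $\mu(R')$ and sum over $R\in\mathcal{R}$ and $R'$. In the first
term, different $R$ use disjoint collections of martingale differences. In the
second, sum over all $R'\subset Q_0$. By orthogonality both sums are
$O(H^2\mu(Q_0))$, and hence
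\begin{equation}\label{pack}
 \sum_{R\in\mathcal{R}}\mu(R)\lesssim(1+H/t)^2\mu(Q_0).
\end{equation}

For $R\in\mathcal{R}$, obtain $h_R$ from $1_Rh$ by averaging over each
$R'\in\mathcal{H}(R)$. The parent of $R'$ is not heavy, so $s(R',h)\lesssim t$. With
martingale convergence this shows that $|h_R|\lesssim t$.

Suppose that $S_{a,b}h(x)\le t$, and let $R$ be the smallest member of
$\mathcal{R}$ containing $Q_a(x)$. The cylinders $Q_a(x),\dots,Q_b(x)$ are light, so
none of them lies in a member of $\mathcal{H}(R)$. Let $Q\sim Q_k(x)$ with
$a\le k\le b$. If $Q\subset R'\in\mathcal{H}(R)$, then $x\notin R'$ and
\[
 s(Q,1_Rh-h_R)\le(s(Q,h)-t)_++Ct.
\]
Otherwise we subtract from a test function its mean on each $R'\subset Q$, and get
\[
 \mu(Q)\,s(Q,1_Rh-h_R)\lesssim
 t\sum_{R'\in\mathcal{H}(R),\ R'\subsetneq Q}\rho^{k(R')-k}\mu(R').
\]
By \eqref{single}, \eqref{size} and \eqref{loc},
\[
 |T_{a,b}h(x)|\lesssim G_R(x):=T_\sharp h_R(x)+t\big(1+\beta_R(x)+\Sigma_R(x)\big),
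\]
where, with $U_Q$ as in \eqref{dual},
\[
 \Sigma_R=\sum_{R'\in\mathcal{H}(R)}\Big(\kappa_{R'}
 +\sum_{Q\supsetneq R'}\rho^{k(R')-k(Q)}\frac{\mu(R')}{\mu(Q)}\,\vartheta_Q1_{U_Q}\Big).
\]
For $g\ge0$, Lemma \ref{bdry} and \eqref{dual} give
\[
 \int\Sigma_R\,g\,d\mu\lesssim\sum_{R'}\int_{R'}(1+\beta_{R'})Mg\,d\mu
 \lesssim p\,\mu(R)^{1/p}\cdot p\|g\|_{p'}.
\]
Together with \eqref{Tp}, this shows that
$\|G_R\|_{L^p(R)}\lesssim p^2t\mu(R)^{1/p}$. So $G_R\lesssim p^2t$ on $R$, outside a
set of measure $e^{-p}\mu(R)$. Sum these sets with \eqref{pack}.
\end{proof}

\section{Sparse products and influential digits}

In this section and the next, $0<\delta\le e^{-4}$ and $L=\log(1/\delta)$. Fix a
constant $C_1$, on which the other constants of this section may depend.

\begin{defn}
A product $u=\prod_{j\ge1}u_j(\omega_j)$ of unimodular functions is \emph{sparse
beyond $m$} if there is a set of integers $\Gamma\subset[m,\infty)$ with
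$\#\Gamma\le C_1L$ and $|u_j-1|\le C_1\rho^{\dist(j,\Gamma)}$ for all $j$.
\end{defn}

The points of $\Gamma$ can lie anywhere, so these products admit no finite net.
Nevertheless one exceptional set serves for all of them.

\begin{prop}\label{sparse}
There is a constant $C_2$ with the following property. Let $Q_0$ be a cylinder,
$|g|\le1$ and $t\ge\delta$. Outside a set of measure at most $C\delta^4\mu(Q_0)$,
every $x\in Q_0$ satisfies
\[
 S_{a,b}(gu)(x)\le t\quad\Longrightarrow\quad|T_{a,b}(gu)(x)|\lesssim L^8t
\]
for all $k(Q_0)\le a\le b$ and all $u$ that are sparse beyond $b+C_2L$.
\end{prop}

The proof occupies the rest of the section. We discard the set
$\{\beta_{Q_0}>CL\}$. By \eqref{loc} we may then assume that $g$ vanishes outside
$Q_0$.

\subsection{Walsh expansions}
Fix a real orthonormal basis of $L^2(\D,q)$ containing $1$, and let $A\ge2$ bound
its members. A Walsh function $w$ is a finite product of non-constant basis
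functions of distinct digits $\omega_j$. Its support is the set of these $j$. Let
$|w|$ be the cardinality and $m(w)$ the least element of the support. Put
\[
 g_1=g,\qquad g_w=\E_{m(w)-1}(gw)\quad(w\ne1).
\]
The Walsh coefficients of $g_w$ are those of $g$ at the functions whose last $|w|$
factors form $w$. Hence $\sum_{|w|=r}\|g_w\|_2^2\le\|g\|_2^2$ for each $r$, and
\begin{equation}\label{bessel}
 \sum_w(1+|w|)A^{-2|w|}\|g_w\|_2^2\lesssim\mu(Q_0).
\end{equation}

For $u=\sum c_ww$, set
\[
 \|u\|_A=\sum_w|c_w|A^{|w|},\qquad Wu=\sum_wc_wg_w.
\]
Both $|u|$ and $|Wu|$ are at most $\|u\|_A$, and the norm is multiplicative on
functions of disjoint sets of digits. By \eqref{Nweak} and \eqref{bessel}, after
discarding a set of measure $O(\delta^4\mu(Q_0))$ we have
$Ng_w(x)\le\delta^{-2}A^{|w|}$ for all $w$. Then
\begin{equation}\label{crude}
 N(Wu)(x)\le\delta^{-2}\|u\|_A\qquad\text{for all }u.
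\end{equation}

Now let $u$ be sparse beyond $m$. Since
$\|u_j-1\|_A\lesssim\rho^{\dist(j,\Gamma)}$, there is $H=\delta^{-C}$, independent of
$u$, with $\prod_j\|u_j\|_A\le H/2$. The terms with $m(w)=j$ contribute
$O(H\rho^{\dist(j,\Gamma)})$ to $\|u\|_A$. For $Q\in\Q_k$ with $k\le m$, \eqref{fine}
therefore gives
\[
 s(Q,gu-Wu)\lesssim H\sum_j\rho^{\dist(j,\Gamma)+(j-k)_+}
 \lesssim HL\rho^{(m-k)/2}.
\]
We choose $C_2$ so large that, for $m\ge b+C_2L$,
\begin{equation}\label{replace}
 \sum_{k\le b}\ \max_{Q\in\Q_k}s(Q,gu-Wu)\le\delta.
\end{equation}

Next we round $u$. Let $J=\{j\ge1:\dist(j,\Gamma)\le CL\}$, so that
$\#J\lesssim L^2$. Put $\tilde u_j=1$ for $j\notin J$. For $j\in J$, take $\tilde u_j$
nearest to $u_j$ in a fixed net $\mathcal{N}$ of $\delta^{-C}$ unimodular functions on
$\D$. With large enough constants, $\sum_j\|u_j-\tilde u_j\|_A\le\delta^3/H$. By
telescoping, $\tilde u=\prod\tilde u_j$ satisfies
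\begin{equation}\label{round}
 \|\tilde u\|_A\le H,\qquad\|u-\tilde u\|_A\le\delta^3.
\end{equation}

\subsection{The influential digits}
Let $\eta=\delta/H$. For $w\ne1$, let $\mathcal{S}_w$ consist of the maximal cylinders
$Q\subset Q_0$ on which $N_{k(Q)}g_w>\eta A^{|w|}$. By \eqref{Nweak} and
\eqref{bessel},
\begin{equation}\label{infl}
 \sum_{w\ne1}|w|\sum_{Q\in\mathcal{S}_w}\mu(Q)\lesssim\eta^{-2}\mu(Q_0).
\end{equation}
Put $\mathcal{S}=\{Q_0\}\cup\bigcup_w\mathcal{S}_w$. For $Q\subset Q_0$, let $I(Q)$ be the
union of the supports of those $w$ for which $Q$ lies in a member of
$\mathcal{S}_w$. These are the influential digits at $Q$. The set $I(Q)$ grows as $Q$
shrinks. By \eqref{infl}, we may discard a set of measure $O(\delta^4\mu(Q_0))$ and
assume that
\begin{equation}\label{few}
 \#I(Q)\le\eta^{-2}\delta^{-4}
\end{equation}
for all $Q$ with $x\in Q\subset Q_0$.

For $Q\in\mathcal{S}$ satisfying \eqref{few}, let $\mathcal{V}(Q)$ consist of the functions
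\[
 v=\tilde c\prod_{j\in J'}v_j(\omega_j),\qquad
 J'\subset I(Q),\quad\#J'\le CL^2,\quad v_j\in\mathcal{N},
\]
with $\|v\|_A\le H$ and with $\tilde c$ in a fixed $\delta^3/H$-net of the unit disc.
There are at most $\exp(CL^3)$ of them. Apply Proposition \ref{tree} on each such
$Q$ to each $Wv$, $v\in\mathcal{V}(Q)$, with $5t$ in place of $t$ and with $p=C'L^3$.
For large $C'$, the exceptional sets have total measure $O(\delta^4\mu(Q_0))$ by
\eqref{infl}. We discard them as well.

\subsection{Integrating out the other digits}
Let $x$ be a remaining point, and let $u$, $a$, $b$ be as in the proposition, with
$S_{a,b}(gu)(x)\le t$. Split $[a,b]$ into at most $\#J+1\lesssim L^2$ intervals
$[a',b']$ on which $J'=J\cap I(Q_k(x))$ does not depend on $k$. Fix one of them. If
$Q$ is the smallest member of $\mathcal{S}$ containing $Q_{a'}(x)$, then
$J'\subset I(Q)$.

Integrating $\tilde u$ in the digits from $J\setminus J'$ gives
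$u'=c\prod_{j\in J'}\tilde u_j$ with $|c|\le1$. Rounding $c$ gives
$v\in\mathcal{V}(Q)$ with $\|u'-v\|_A\le\delta^3$. The difference $\tilde u-u'$ consists
of those Walsh terms of $\tilde u$ whose support meets $J\setminus J'$. Such a
support is not contained in $I(Q_{b'}(x))$, so $N_{b'}g_w(x)\le\eta A^{|w|}$ for
these terms. Hence $N_{b'}(W\tilde u-Wu')(x)\le\eta H=\delta$. Together with
\eqref{crude} and \eqref{round},
\[
 N_{b'}(Wu-Wv)(x)\le3\delta.
\]
Adding \eqref{replace}, we obtain
\[
 S_{a',b'}(Wv)(x)\le t+4\delta\le5t,\qquad|T_{a',b'}(gu-Wv)(x)|\lesssim\delta.
\]
Since $x$ was not discarded, $|T_{a',b'}(Wv)(x)|\lesssim L^6t$. Summing over the
$O(L^2)$ intervals proves Proposition \ref{sparse}.

\section{The selection of phases}

\begin{prop}\label{select}
Let $|f|\le1$. There is a countable family $\mathcal{T}$ of pairs $(Q_0,P_0)$ with
\[
 \sum_{(Q_0,P_0)\in\mathcal{T}}\mu(Q_0)\lesssim\delta^{-3}\|f\|_2^2
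\]
and the following property. If $S_{0,k}(fe(P))(x)>\delta$, then some
$(Q_0,P_0)\in\mathcal{T}$ has $Q_k(x)\subset Q_0$ and $D_{Q_k(x)}(P-P_0)\lesssim L$.
\end{prop}

\begin{proof}
\emph{First round.} Let $m=\lceil10\delta^{-2}\rceil$. Go through the cylinders
generation by generation. At $R$, keep selecting pairs $(R,P)$ such that
$s(R,fe(P))>\delta$, and $s(R,e(P-P'))<1/m$ for all earlier pairs $(R',P')$ with
$R'\supset R$.

Consider finitely many selected pairs $(R_i,P_i)$ with $\sum1_{R_i}\le m$. Take
$\phi_i$ with $\|\phi_i\|_{R_i}\le1$ and $\ave{\phi_ife(P_i)}_{R_i}>\delta$. Expanding
the square shows that $\|\sum1_{R_i}\phi_ie(P_i)\|_2^2\le5\sum\mu(R_i)$. Pairing
with $f$, we get
\begin{equation}\label{orth}
 \sum_i\mu(R_i)\le5\delta^{-2}\int_{\bigcup R_i}|f|^2\,d\mu.
\end{equation}
In particular, fewer than $m$ pairs are selected at each cylinder.

The rank of a pair is the number of earlier pairs whose cylinders contain its
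own. Pairs of equal rank have disjoint cylinders. Let $\Sigma_i$ be the sum of
$\mu(R)$ over the pairs of rank in $[im,(i+1)m)$. For $i\ge1$ their union has measure
at most $\Sigma_{i-1}/m$. So \eqref{orth} gives $\Sigma_0\le5\delta^{-2}\|f\|_2^2$ and
$\Sigma_i\le\Sigma_{i-1}/2$. The family $\mathcal{F}$ of all selected pairs thus has
$\sum_{\mathcal{F}}\mu(R)\le10\delta^{-2}\|f\|_2^2$.

If $s(Q',fe(P))>\delta$, then by construction some $(R,P')\in\mathcal{F}$ has
$Q'\subset R$ and $s(Q',e(P-P'))\ge1/m$. By Lemma \ref{inverse} and \eqref{Dprop},
$D_Q(P-P')\le C_3L$ for every $Q$ contained in a neighbour of $Q'$.

\emph{Second round.} Call $(R,P')\in\mathcal{F}$ a witness for $(Q,P)$ if
$D_Q(P-P')\le C_3L$. Call $(Q,P)$ large if $S_{0,k(Q)}(fe(P))>\delta$ on $Q$. For a
large pair,
\begin{equation}\label{witness}
 \sum_{\text{witnesses }(R,P')}(1_R+\kappa_R)(x)>\delta,\qquad x\in Q.
\end{equation}
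This is clear if the cylinder of some witness contains $x$. If none does, the
first condition in \eqref{size} holds with $t=\delta$, so the second fails. The
cylinders $Q'\sim Q_j(x)$, $j\le k(Q)$, with $s(Q',fe(P))>\delta$ then have
$\sum\vartheta_{Q'}>\delta$. Each lies in the cylinder $R$ of a witness and is counted
in $\kappa_R(x)$. This proves \eqref{witness}.

Go through the cylinders again. At $Q$, keep selecting large pairs $(Q,P)$ that
share no witness with any earlier pair $(Q_0,P_0)$ of this round with
$Q_0\supset Q$. Call the result $\mathcal{T}$. By \eqref{witness}, at every stage
\[
 \delta\sum_{\mathcal{T}}1_{Q_0}\le\sum_{\mathcal{F}}(1_R+\kappa_R).
\]
Since $\int\kappa_R\,d\mu\lesssim\mu(R)$, this gives the packing estimate, and shows
that the selection stops at each cylinder. Every large pair $(Q,P)$ now shares a
witness with some $(Q_0,P_0)\in\mathcal{T}$ with $Q_0\supset Q$. By \eqref{Dprop},
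$D_Q(P-P_0)\le4C_3L$.
\end{proof}

\section{Completion of the proof}

Let $|f|\le1_F$, $0<t\le1$ and $0<\delta\le\min(t,e^{-4})$. Put $\delta_0=t$, and
for $l\ge1$ put $\delta_l=\delta^{2^{l-1}}$ and $L_l=\log(1/\delta_l)$. Let
$\mathcal{T}_l$ be given by Proposition \ref{select} at level $\delta_l$. For each
$(Q_0,P_0)\in\mathcal{T}_l$, apply Proposition \ref{sparse} at level $\delta_l$ to
$g=fe(P_0)$, with threshold $C\delta_{l-1}$. The constant $C_1$ is the one dictated
by Proposition \ref{select} and Lemma \ref{factor}. All the exceptional sets
together have measure at most
\[
 C\sum_l\delta_l^4\delta_l^{-3}\mu(F)\lesssim\delta\mu(F).
\]

Let $x$ lie outside them, with $S^*f(x)\le t$ and $Mf(x)\le t$. Fix $P\in\mathcal{P}$
and $m\ge0$, and put $h=fe(P)$. The numbers $S_{0,k}h(x)$ increase with $k$ and are
at most $\delta_0$. By \eqref{TS}, only the scales in the intervals
\[
 I_l=\{k\le m:\delta_l<S_{0,k}h(x)\le\delta_{l-1}\},\qquad l\ge1,
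\]
contribute to $T_{0,m}h(x)$.

Suppose that $I_l\ne\emptyset$ and let $k=\min I_l$. There is
$(Q_0,P_0)\in\mathcal{T}_l$ with $Q_k(x)\subset Q_0$ and
$D_{Q_k(x)}(P-P_0)\lesssim L_l$. Apply Lemma \ref{factor} to $P-P_0$. The $O(L_l^2)$
scales of $I_l$ within distance $C_2L_l$ of $\Gamma$ contribute $O(\delta_{l-1})$ each,
by \eqref{TS}. The other scales form $O(L_l)$ intervals $[a,b]$, each inside a gap
$(\gamma,\gamma')$. For such an interval $h=\Psi gu$, where $g=fe(P_0)$ and $u$ is
sparse beyond $b+C_2L_l$. By \eqref{mult} applied to $\overline\Psi$, we have
$S_{a,b}(gu)(x)\le C\delta_{l-1}$. Proposition \ref{sparse}, \eqref{TS} and
\eqref{mult} now give
\begin{align*}
 |T_{a,b}h(x)|
 &\le|T_{a,b}(gu)(x)|+\sum_{i=a}^b\big|T_i\big((\Psi-\Psi(x))gu\big)(x)\big|\\
 &\lesssim L_l^8\delta_{l-1}+\sum_{i\ge\gamma}\rho^{i-\gamma}\delta_{l-1}.
\end{align*}
Thus $I_l$ contributes $O(L_l^9\delta_{l-1})$. The sum over $l$ is
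$O(t\log^9(1/\delta))$, uniformly in $P$ and $m$. We have proved that
\[
 \mu\{\Car f>Ct\log^9(1/\delta)\}\le C\delta\mu(F)+\mu\{S^*f>t\}+\mu\{Mf>t\}.
\]

For $t=1$ the last two terms vanish, so
$\mu\{\Car f>\tau\}\lesssim\exp(-c\tau^{1/9})\mu(F)$ for large $\tau$. For small
$\tau$, take $t=\delta$ and use Lemma \ref{weak} with an exponent in $(1,p)$.
Together these give
\[
 \mu\{\Car f>\tau\}\lesssim_p\tau^{-p}\mu(F),\qquad\tau>0,\quad1<p<\infty.
\]
So the sublinear operator $\Car$ is of restricted weak type $(p,p)$ for every
$p\in(1,\infty)$. Marcinkiewicz interpolation \cite[Chapter V]{SW} yields Theorem
\ref{main}.

\begin{thebibliography}{BDJST}

\bibitem[BDJST]{BDJST} L. Becker, F. van Doorn, A. Jamneshan, R. Srivastava and
C. Thiele, \emph{Carleson operators on doubling metric measure spaces},
arXiv:2508.05563.

\bibitem[Ca]{Ca} L. Carleson, \emph{On convergence and growth of partial sums of
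Fourier series}, Acta Math. 116 (1966), 135--157.

\bibitem[Er]{Er} P. Erd\H{o}s, \emph{On the smoothness properties of a family of
Bernoulli convolutions}, Amer. J. Math. 62 (1940), 180--186.

\bibitem[FK]{FK} A. Fragkos and B. Krause, \emph{A Calder\'on--Zygmund approach to
the discrete polynomial Carleson and Wiener--Wintner theorems}, arXiv:2612.43915.

\bibitem[FKMS]{FKMS} A. Fragkos, B. Krause, N. Miheisi and Y.-C. Sun, \emph{A
variation norm Carleson theorem along the primes}, arXiv:2607.05560.

\bibitem[Fr]{Fr} E. Friedgut, \emph{Boolean functions with low average sensitivity
depend on few coordinates}, Combinatorica 18 (1998), 27--35.

\bibitem[Hu]{Hu} R. A. Hunt, \emph{On the convergence of Fourier series},
Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ.
Press, 1968, 235--255.

\bibitem[Hy]{Hy} T. Hyt\"onen, \emph{A framework for non-homogeneous analysis on
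metric spaces, and the RBMO space of Tolsa}, Publ. Mat. 54 (2010), 485--504.

\bibitem[HLYY]{HLYY} T. Hyt\"onen, S. Liu, Da. Yang and Do. Yang, \emph{Boundedness
of Calder\'on--Zygmund operators on non-homogeneous metric measure spaces},
Canad. J. Math. 64 (2012), 892--923; numbering as in arXiv:1011.2937.

\bibitem[Kah]{Kah} J.-P. Kahane, \emph{Sur la distribution de certaines s\'eries
al\'eatoires}, M\'em. Soc. Math. France 25 (1971), 119--122.

\bibitem[Kau]{Kau} R. Kaufman, \emph{On Bernoulli convolutions}, Contemp. Math. 26
(1984), 217--222.

\bibitem[Li]{Li} V. Lie, \emph{The polynomial Carleson operator}, Ann. of Math. 192
(2020), 47--163.

\bibitem[Sa]{Sa} R. Salem, \emph{Algebraic Numbers and Fourier Analysis}, Heath,
1963.

\bibitem[Sc]{Sc} A. Schief, \emph{Separation properties for self-similar sets},
Proc. Amer. Math. Soc. 122 (1994), 111--115.

\bibitem[Sj]{Sj} P. Sj\"olin, \emph{Convergence almost everywhere of certain
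singular integrals and multiple Fourier series}, Ark. Mat. 9 (1971), 65--90.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis
on Euclidean Spaces}, Princeton Univ. Press, 1971.

\bibitem[St]{St} R. S. Strichartz, \emph{Convergence of mock Fourier series},
J. Anal. Math. 99 (2006), 333--353.

\bibitem[TW]{TW} M.-W. Tang and Z.-Y. Wu, \emph{Almost everywhere convergence of
mock Fourier series for the middle-fourth Cantor measure}, arXiv:2607.27796.

\bibitem[ZK]{ZK} P. Zorin-Kranich, \emph{Maximal polynomial modulations of singular
integrals}, Adv. Math. 386 (2021), 107832.

\end{thebibliography}
\end{document}
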